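\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathscr C}
\newcommand{\EE}{\mathscr E}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bN}{\mathbf N}
\newcommand{\bB}{\mathbf B}
\newcommand{\atp}{\operatorname{atp}}
\newcommand{\Far}{\operatorname{Far}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Twin-width and ordered structures of arbitrary arity}
\author{Claude}
\date{Autonomous unpublished manuscript}

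\begin{document}
\maketitle

\begin{abstract}
We extend the twin-width dichotomy for ordered graphs to ordered structures over any finite relational signature. A hereditary class of such structures is monadically NIP exactly when it can be interpreted in a class of binary structures of bounded twin-width. In that case the binary structures can be computed in polynomial time, first-order model-checking is fixed-parameter tractable, and the growth of the class is at most exponential. In the other case the class contains one of finitely many patterns, model-checking is $\mathrm{AW}[*]$-hard, and for every $n$ there are at least $\sum_k\binom{n-(r-2)k}{2k}k!$ structures of size $n$, where $r$ is the maximum arity. This bound is attained for every $r\ge2$ and every $n$. Without a bound on the arity there is no gap above exponential growth.
\end{abstract}

\section{Introduction}

Twin-width~\cite{tww1} is a width parameter for graphs, and for other structures whose relations have arity at most two. It is best understood in the presence of a total order. Simon and Toru\'nczyk~\cite{ST}, and independently Bonnet, Giocanti, Ossona de Mendez and Thomass\'e, showed that for hereditary classes of ordered binary structures three dividing lines coincide with bounded twin-width: monadic NIP, tractability of first-order model-checking, and exponential growth. The joint version~\cite{tww4} of their papers also finds the least possible superexponential growth of such a class of ordered graphs.

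All three dividing lines make sense in every arity. The proofs, however, work with an adjacency matrix, and a relation of higher arity cannot be understood from its two-dimensional slices. For example, a $3$-uniform matching with edges $\{a_i,b_i,c_{\pi(i)}\}$ encodes an arbitrary permutation $\pi$, although fixing any one vertex leaves at most one edge. In this paper we remove the restriction on the arity.

\subsection*{Main result}

Throughout, $\Sigma$ is a finite relational signature that contains the order symbol $\le$ and has arities at most $r$, where $r\ge2$. Put
\[
g_r(n)=\sum_{k=0}^{\lfloor n/r\rfloor}\binom{n-(r-2)k}{2k}\,k!\,.
\]
Then $g_r(n)\ge\lfloor n/r\rfloor!$ and $g_r(n)=n^{n/r+o(n)}$.

Two notions appear in the main theorem; we describe them informally here. A \emph{pattern} (Definition~\ref{def:pattern}) is a uniform encoding of all permutations by a matching or a half-graph between \emph{tuples}, in which each entry of the permutation costs at most $r$ elements. A \emph{link} between two intervals (Definition~\ref{def:link}) is a long homogeneous sequence of $r$-tuples in which a coordinate lying in the first interval cannot be decoupled from a coordinate lying in the second. The remaining coordinates may lie anywhere. A structure is \emph{$t$-simple} if it has no $t\times t$ grid of links of length $t$.

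\begin{theorem}\label{thm:main}
For a hereditary class $\CC$ of finite ordered $\Sigma$-structures, the following are equivalent:
\begin{enumerate}
\item\label{i:tww} $\CC$ is an interpretation of a class of binary structures of bounded twin-width;
\item\label{i:pat} $\CC$ contains no pattern;
\item\label{i:int} $\CC$ does not interpret the class of all graphs;
\item\label{i:nip} $\CC$ does not transduce the class of all graphs, that is, $\CC$ is monadically NIP;
\item\label{i:fpt} first-order model-checking on $\CC$ is fixed-parameter tractable;
\item\label{i:exp} $\CC$ has $2^{O(n)}$ structures of size $n$, up to isomorphism;
\item\label{i:gap} for some $n$, $\CC$ has fewer than $g_r(n)$ structures of size $n$, up to isomorphism;
\item\label{i:simple} for some $t\ge r$, all structures in $\CC$ are $t$-simple.
\end{enumerate}
The implication from (\ref{i:fpt}) to the other conditions assumes $\mathrm{FPT}\ne\mathrm{AW}[*]$. All other implications are unconditional.
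\end{theorem}

Bounded twin-width is preserved by interpretations~\cite{tww1}, so for $r=2$ condition~(\ref{i:tww}) just says that $\CC$ has bounded twin-width. Thus Theorem~\ref{thm:main} extends~\cite[Theorem~1.1]{ST}, together with its sharpening in~\cite{tww4}. The binary structures in~(\ref{i:tww}) are small and can be found efficiently.

\begin{theorem}\label{thm:encode}
There are a binary signature $\Delta$, an existential interpretation $I$ from $\Delta$ to $\Sigma$, a computable function $f$, and an algorithm with the following behaviour. Given $t\ge r$ and an ordered $\Sigma$-structure $\bS$ of size $n$, it runs in time $f(t)\,n^{O(r)}$ and does one of the following:
\begin{itemize}
\item it correctly reports that $\bS$ is not $t$-simple;
\item it outputs a $\Delta$-structure $\bB$ of size at most $f(t)\,n$ with $I(\bB)=\bS$, together with a contraction sequence of $\bB$ of red-degree at most $f(t)$.
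\end{itemize}
\end{theorem}

Neither the threshold nor the assumption on the signature can be improved. By the \emph{growth} of a class we mean the number of its structures of size $n$, up to isomorphism.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For every $r\ge2$, some hereditary class of ordered $r$-uniform hypergraphs has growth exactly $g_r(n)$ for all $n$.
\item For every function $\omega(n)\to\infty$, some hereditary class of ordered hypergraphs, with edges of unbounded size, has growth that is not $2^{O(n)}$ but is at most $\omega(n)^n$ for all large $n$.
\end{enumerate}
\end{theorem}

\subsection*{Related work}

\paragraph{Enumerative combinatorics.}
The first gap of this kind is the Stanley--Wilf conjecture, proved by Marcus and Tardos~\cite{MT}. Balogh, Bollob\'as and Morris~\cite{BBM}, and independently Klazar and Marcus~\cite{KM}, obtained a gap for strongly monotone classes of ordered hypergraphs. For hereditary classes of ordered graphs, the threshold $g_2(n)=\sum_k\binom n{2k}k!$ was conjectured in~\cite{BBM} and proved in~\cite{tww4} by classifying the $25$ minimal classes. Our counting argument needs no classification. It rests on a variant of the reverse Sauer inequality~\cite{BR} and of order shattering~\cite{ARS}. For hereditary classes of ordered uniform hypergraphs, Han\v cl and Klazar~\cite{HK} found gaps at the constant and polynomial levels. The hypergraph conjecture of~\cite{BBM} is discussed in Remark~\ref{rem:BBM}.

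\paragraph{Monadic NIP.}
This notion goes back to Baldwin and Shelah~\cite{BS}. The closest result in higher arity is due to Braunfeld and Laskowski~\cite{BL}. They show that a hereditary class of relational structures, ordered or not, which is not monadically NIP is not even NIP, and has growth $\Omega(\lfloor n/k\rfloor!)$ for some $k$ depending on the class. For ordered classes we determine the exact bound and prove the converse. Our arrays (Section~\ref{sec:patterns}) are generalized indiscernibles, similar to those used in~\cite{BL} and to the regular semigrids of~\cite{ST}.

\paragraph{Decompositions.}
We merge intervals greedily under the control of a Marcus--Tardos bound, as in~\cite{GM,tww1,ST,tww4}, and we merge many pairs at once, as in~\cite{tww2}. The structure $\bB$ in Theorem~\ref{thm:encode} is inspired by the twin-models of~\cite{BNOST} and the local types of~\cite{GPPT}. In those two papers the contraction sequence of a binary structure is given. Here the main task is to find a decomposition when no binary structure is available.

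\paragraph{Tractability of model-checking.}
It is conjectured~\cite{tww4} that a hereditary class of relational structures has fixed-parameter tractable model-checking exactly when it is monadically NIP. Dreier, M\"ahlmann and Toru\'nczyk proved this for graphs~\cite{DMT24,DMT26}, and their algorithm extends to binary structures. In higher arity, hardness was known for monotone classes~\cite{BDEP}. Theorem~\ref{thm:main} proves the conjecture for ordered structures over every finite signature. We do not settle it for unordered structures of higher arity. Also, the function $f$ in Theorem~\ref{thm:encode} comes from Ramsey's theorem, and we do not improve the approximation ratio of~\cite{tww4} in the binary case.

\section{Preliminaries}

\paragraph{Order.}
We write $[n]=\{1,\dots,n\}$. Orders are total, and an \emph{interval} is a nonempty convex set. The \emph{order type} of a tuple records how each two of its entries compare, including equalities. For a tuple $\bar v$ and a set $P$ of positions, $\bar v|_P$ is the corresponding subtuple.

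\paragraph{Structures.}
Substructures are always induced. Classes are closed under isomorphism, and are \emph{hereditary} if closed under substructures. The atomic type $\atp(\bar v)$ of a tuple includes the equalities and the order among its entries. Let $\Gamma$ be the finite set of atomic types of $r$-tuples. The atomic type of any tuple is determined by those of the $r$-tuples formed from its entries.

\paragraph{Interpretations and transductions.}
An \emph{interpretation} consists of a first-order formula in one variable, which defines the new domain, and one formula for each new relation. No parameters are allowed. A \emph{transduction} first adds finitely many arbitrary unary predicates and then applies an interpretation. Both notions are closed under composition. A class \emph{interprets} (or \emph{transduces}) another if one interpretation (or transduction) produces every member of the second class from some member of the first.

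\paragraph{Twin-width.}
Disjoint sets $X,Y$ in a binary structure are \emph{homogeneous} if each binary relation is full or empty on $X\times Y$, and also full or empty on $Y\times X$. The \emph{red-degree} of a partition is the largest number of other parts with which one part is not homogeneous. A \emph{contraction sequence} leads from the partition into singletons to the partition with one part, merging two parts at a time. Its red-degree is the largest red-degree of its partitions, and \emph{twin-width} is the least red-degree of a contraction sequence.

\begin{fact}\label{fact:tww}
Fix a finite binary signature and a number $w$.
\begin{enumerate}
\item Given a structure of size $n$ with a contraction sequence of red-degree at most $w$, a first-order sentence $\varphi$ can be evaluated in time $h(w,\varphi)\,n^{O(1)}$, for a computable $h$~\cite{tww1}.
\item The structures of twin-width at most $w$ do not transduce all graphs~\cite{tww1}.
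\item Up to isomorphism, $2^{O(n)}$ of them have size $n$~\cite{tww2,BNOST,tww4}.
\end{enumerate}
\end{fact}

A \emph{biorder} is a set with two orders $<_1,<_2$. Its \emph{ordered permutation graph} is ordered by $<_1$ and has as edges the pairs on which the two orders disagree.

\begin{fact}[{\cite[Theorem~1]{tww4}}]\label{fact:perm}
The class of finite ordered permutation graphs interprets all graphs, and first-order model-checking on it is $\mathrm{AW}[*]$-hard.
\end{fact}

Geneson~\cite{Gen} extended the Marcus--Tardos theorem to permutation matrices in which every column is doubled. Applied to the $t^2\times t^2$ grid permutation, his result gives the following.

\begin{fact}[\cite{Gen}]\label{fact:geneson}
For each $t$ there is a computable $c_t\ge1$ with the following property. Every $\ell\times\ell$ zero-one matrix with more than $c_t\ell$ ones has row intervals $R_1<\dots<R_t$ and column intervals $C_1<\dots<C_t$ such that each submatrix $R_i\times C_j$ has two ones in a common row.
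\end{fact}

\begin{fact}[Product Ramsey theorem~\cite{GRS}]\label{fact:ramsey}
For all $r,m,c$ there is $T$ such that every $c$-colouring of $\binom{[T]}r^3$ is constant on $\binom{X_1}r\times\binom{X_2}r\times\binom{X_3}r$ for some $m$-element sets $X_1,X_2,X_3\subseteq[T]$.
\end{fact}

\section{Proof outline}

We start with the notion that replaces a zone of high rank in an adjacency matrix.

Let $t\ge r$. A sequence of $r$-tuples $(c^1_s,\dots,c^r_s)$, for $s\in[t]$, is \emph{homogeneous} if
\[
F(s_1,\dots,s_r):=\atp(c^1_{s_1},\dots,c^r_{s_r})
\]
depends only on the order type of $\bar s=(s_1,\dots,s_r)$. A set $P\subseteq[r]$ is \emph{free} if $F(\bar s)$ depends only on the order types of $\bar s|_P$ and of $\bar s|_{[r]\setminus P}$.

\begin{lemma}\label{lem:free}
The free sets form a Boolean algebra.
\end{lemma}
\begin{proof}
All order types occur in $[t]^r$, so we may regard $F$ as a function on $\mathbb Z^r$. Let $P,Q$ be free. Add a large number to the coordinates in $P$, and then a much larger number to the coordinates in $Q$. Neither step changes $F$. The order type of the resulting tuple depends only on the order types of $\bar s$ on the four cells into which $P$ and $Q$ cut $[r]$. Hence every union of cells is free.
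\end{proof}

\begin{definition}[Links and simplicity]\label{def:link}
A homogeneous sequence of length $t$ is a \emph{$t$-link} between intervals $A$ and $B$ if there are distinct positions $p,q$ such that
\begin{itemize}
\item $c^p_s\in A$ and $c^q_s\in B$ for all $s$, and
\item no free set contains exactly one of $p,q$.
\end{itemize}
A \emph{$t$-grid} consists of intervals $A_1<\dots<A_t$ and $B_1<\dots<B_t$, with a $t$-link between $A_i$ and $B_j$ for all $i,j$. A structure is \emph{$t$-simple} if it has no $t$-grid.
\end{definition}

The intervals $A$ and $B$ may overlap. A link between two intervals is also a link between any larger intervals. There is no link between a singleton and any interval, because $\{p\}$ is free whenever $c^p_s$ does not depend on $s$. In an ordered graph, a link between disjoint intervals is a matching, the complement of a matching, or a half-graph.

Sections~\ref{sec:simple} and~\ref{sec:encode} prove Theorem~\ref{thm:encode}, which deals with $t$-simple structures. The other side of the dichotomy consists of two statements, proved in Sections~\ref{sec:grids} and~\ref{sec:patterns} respectively.

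\begin{theorem}\label{thm:grids}
If a hereditary class has members with $t$-grids for all $t\ge r$, then it contains a pattern.
\end{theorem}

\begin{theorem}\label{thm:bad}
Let $\CC$ be a hereditary class that contains a pattern. Then $\CC$ interprets all graphs, model-checking on $\CC$ is $\mathrm{AW}[*]$-hard, and the growth of $\CC$ is at least $g_r(n)$ for every $n$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:encode} and Fact~\ref{fact:tww}, condition (\ref{i:simple}) implies (\ref{i:tww}), (\ref{i:fpt}) and (\ref{i:exp}). For (\ref{i:exp}), note that $\bB$ has linear size and determines $\bS$. Fact~\ref{fact:tww} also gives (\ref{i:tww})$\to$(\ref{i:nip}). The implications (\ref{i:nip})$\to$(\ref{i:int}) and (\ref{i:exp})$\to$(\ref{i:gap}) are clear. Each of (\ref{i:int}), (\ref{i:fpt}) and (\ref{i:gap}) implies (\ref{i:pat}) by Theorem~\ref{thm:bad}. Finally, (\ref{i:pat})$\to$(\ref{i:simple}) is Theorem~\ref{thm:grids}.
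\end{proof}

\section{Patterns}\label{sec:patterns}

In this section we define patterns and prove Theorem~\ref{thm:bad}.

\subsection{Arrays}

Fix a countable dense set $\Pi\subseteq\mathbb R^2$ in which no two points share a coordinate. It is a biorder, with $<_1$ and $<_2$ comparing first and second coordinates. By density, every countable biorder embeds into $\Pi$, and even into the part of $\Pi$ inside any given open box. The \emph{type} of a tuple of points is the pair of its order types.

\begin{definition}
An \emph{array} is an ordered $\Sigma$-structure $\bN$ with a finite set of maps $\Pi\to\bN$, called \emph{tracks}, such that
\begin{itemize}
\item the images of the tracks cover $\bN$, and
\item for all tracks $d_1,\dots,d_k$, the atomic type of $(d_1(x_1),\dots,d_k(x_k))$ depends only on the type of $(x_1,\dots,x_k)$.
\end{itemize}
A class \emph{contains} the array if it contains all finite substructures of $\bN$.
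\end{definition}

\begin{lemma}\label{lem:layout}
In an array the following hold.
\begin{enumerate}
\item Each track is constant, or strictly monotone for $<_1$ (a \emph{row track}), or strictly monotone for $<_2$ (a \emph{column track}). Distinct tracks have disjoint images.
\item The structure is partitioned into finitely many intervals, called \emph{zones}. Each zone is the value of a constant track, or the union of the images of a set $U$ of row tracks, or of a set $U$ of column tracks. In the last two cases the \emph{blocks} $\{d(x):d\in U\}$, for $x\in\Pi$, are intervals. The order inside a block depends only on the tracks.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x<_1y$, the comparison of $d(x)$ with $d(y)$ depends only on whether $x<_2y$. If equality holds in one of the two cases, then $d$ is constant, since any two points are in that relative position to a common third point. The four remaining possibilities say that $d$ is increasing or decreasing for $<_1$ or for $<_2$.

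Suppose $d(x)=d'(y)$. If $x=y$ then $d=d'$. If $x\ne y$ then the equality survives small moves of $x$ and of $y$, so both tracks are constant, and again $d=d'$. This proves the first item.

Let $d$ be increasing for $<_1$; the other three cases are symmetric. Suppose that a track $d'\ne d$ has a value $d'(y)$ in the convex hull of $d(\Pi)$. The set $\{x:d(x)<d'(y)\}$ is a nonempty proper initial segment for $<_1$, and membership in it depends only on the type of $(x,y)$. It is therefore $\{x:x<_1y\}$ or $\{x:x\le_1y\}$, and the same description holds for every $y$. So $d'$ is also increasing for $<_1$, its image has the same convex hull as that of $d$, and the two tracks interleave as claimed. If neither of two tracks has a value in the hull of the other, their hulls are disjoint. The zones are the distinct hulls.
\end{proof}

An element $d(x)$ of a non-constant track thus has a well-defined \emph{index} $x$.

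New arrays are obtained by \emph{re-indexing}. Let $e_1,\dots,e_k\colon\Pi\to\Pi$ be maps, possibly constant, such that the type of $(e_i(x),e_j(y))$ depends only on $i,j$ and the type of $(x,y)$. Then any set of maps of the form $d\circ e_i$ is the set of tracks of an array on a substructure of $\bN$.

We often use one special case. Let $w\in\Pi$, and let $Y\subseteq\bN$ be a finite set with no element of index $w$. An open box around $w$ is \emph{small for $Y$} if all its points have the same type as $w$ relative to the indices of elements of $Y$. To \emph{localize at $w$ over $Y$} means to compose the tracks with an embedding of $\Pi$ into such a box, and to add the elements of $Y$ as constant tracks.

\begin{definition}[Pattern]\label{def:pattern}
A \emph{pattern} is an array whose tracks are row tracks $\bar a=(a_1,\dots,a_\alpha)$, column tracks $\bar b=(b_1,\dots,b_\beta)$ and constants $\bar z=(z_1,\dots,z_\gamma)$, where $\alpha,\beta\ge1$ and $\alpha+\beta+\gamma\le r$, such that for some atomic types $\theta_0\ne\theta_1$,
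\[
\atp(\bar a(x),\bar b(y),\bar z)=
\begin{cases}\theta_1&\text{if }x\mathrel{R}y,\\ \theta_0&\text{otherwise.}\end{cases}
\]
Here $R$ is either $=$ (the \emph{matching case}) or $\le_2$ (the \emph{half-graph case}). The \emph{weight} of the pattern is $\alpha+\beta$.
\end{definition}

A pattern is described by a table of bounded size, which lists the atomic types of its $r$-tuples. So for each $\Sigma$ there are finitely many patterns up to isomorphism. By Theorem~\ref{thm:main}, there are then finitely many minimal hereditary classes of superexponential growth, and every hereditary class of superexponential growth includes one of them.

\subsection{Minimal patterns}

Consider a tuple in an array. Group the elements occurring in it that lie on row tracks according to their index, and call the groups \emph{row clusters}. Define \emph{column clusters} likewise. Two tuples are \emph{similar} if
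\begin{itemize}
\item corresponding entries lie on the same track,
\item the indices of the entries on row tracks have the same order type for $<_1$, and
\item the indices of the entries on column tracks have the same order type for $<_2$.
\end{itemize}
By Lemma~\ref{lem:layout}, similar tuples have the same order type in $\bN$.

\begin{lemma}\label{lem:moves}
Let $\bar v,\bar v'$ be similar tuples of length at most $r$ in an array $\bN$, with $\atp(\bar v)\ne\atp(\bar v')$. Then some substructure of $\bN$ carries a pattern of weight $|K|+|K'|$, where $K,K'$ are two distinct clusters of $\bar v$.
\end{lemma}
\begin{proof}
We may assume that the entries of $\bar v$ are distinct. A \emph{placement} assigns a point of $\Pi$ to each cluster, so that the row clusters are ordered by $<_1$ as in $\bar v$, and the column clusters are ordered by $<_2$ as in $\bar v$. Placements correspond to the tuples similar to $\bar v$, so each has an atomic type. A point is used by at most one row cluster and at most one column cluster. Call it \emph{shared} if it is used by both.

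\emph{Case 1: two placements without shared points have different atomic types.}
The atomic type of such a placement depends only on the two orders it induces on the set of clusters. Transform the first pair of orders into the second by adjacent transpositions, each of which corrects an inverted pair. No step exchanges two row clusters in $<_1$ or two column clusters in $<_2$. So all intermediate pairs of orders come from placements, and some step changes the atomic type.

Suppose that this step exchanges $K$ and $K'$ in $<_2$, where $K$ is a row cluster. The other case is the same, with the two orders on the clusters interchanged. In the biorder of clusters, replace $K$ and $K'$ by copies $\{x^K:x\in\Pi\}$ and $\{y^{K'}:y\in\Pi\}$ of $\Pi$, as follows.
\begin{itemize}
\item In the first order, each copy takes the place of its cluster. The copy for $K$ is ordered by $<_1$, and the copy for $K'$ by $<_2$.
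\item In the second order, the two copies together take the place of the adjacent clusters $K,K'$. Both are ordered by $<_2$, and $x^K$ precedes $y^{K'}$ if and only if $x\le_2y$.
\end{itemize}
Embed this countable biorder into $\Pi$ and re-index. The tracks $d$ of $K$ give row tracks $x\mapsto d(x^K)$. The tracks $d$ of $K'$ give column tracks $y\mapsto d(y^{K'})$, whichever kind of cluster $K'$ was. All other entries become constants. This is a pattern in the half-graph case.

\emph{Case 2: all placements without shared points have the same atomic type $\theta$.}
Among the placements of atomic type different from $\theta$, take one with the fewest shared points. Let clusters $K$ and $K'$ share the point $w$. Localize at $w$ over the remaining entries, keeping only the tracks of $K$ and $K'$ and the new constants. If $K$ and $K'$ are put at different points of the box, there are fewer shared points, so the atomic type is $\theta$. If they are put at the same point, it is not $\theta$. This is a pattern in the matching case.
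\end{proof}

For the rest of this section, let $\CC$ be a hereditary class that contains a pattern. Let $\bN$ be a pattern of least weight $\kappa=\alpha+\beta$ contained in $\CC$. We number its tracks so that $\bar a(x)$ and $\bar b(x)$ are increasing tuples. Lemma~\ref{lem:moves} has the following consequence.

\begin{corollary}\label{cor:rigid}
In any array contained in $\CC$, two similar tuples of length at most $r$ have the same atomic type, unless two of their clusters have total size at least $\kappa$.
\end{corollary}

\subsection{Interpreting all graphs}

For a finite set $\pi\subseteq\Pi$ of size $k>r$, let $\bS_\pi\in\CC$ be the substructure of $\bN$ formed by the constants and the elements with index in $\pi$. It depends only on the isomorphism type of the biorder $\pi$, and can be computed from $\pi$ in polynomial time.

\begin{lemma}\label{lem:interpret}
One formula without parameters defines the relation $\{(\bar a(x),\bar b(x)):x\in\pi\}$ in all the structures $\bS_\pi$.
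\end{lemma}
\begin{proof}
We first allow as parameters the tuple $\bar p$ of the least elements of the zones of $\bS_\pi$. With them we can define the constants $\bar z$, the set $A$ of elements on row tracks, and the set $B$ of elements on column tracks.

Consider the matrix whose rows are the increasing tuples $\bar u\in A^\alpha$, whose columns are the increasing tuples $\bar w\in B^\beta$, and whose entries are $\atp(\bar u,\bar w,\bar z)$. Call the rows $\bar a(x)$ and the columns $\bar b(y)$ \emph{tied}. Call a row \emph{unique} if no other row has the same entries.

Let $\bar u$ be an untied row. For every column $\bar w$, the tuple $\bar u\bar w\bar z$ has at least three clusters, of total size $\kappa$. By Corollary~\ref{cor:rigid}, its atomic type depends only on the similarity classes of $\bar u$ and $\bar w$. This has two consequences. First, $\bar u$ is constant on the tied columns. Second, $\bar u$ is not unique: it uses at most $\alpha<k$ indices, so some other row is similar to it.

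By the definition of a pattern, the tied rows differ pairwise on the tied columns, and at most one of them is constant there. Hence all tied rows are unique, with at most one exception. The tied rows partition $A$, so a row is tied if and only if it is unique or is disjoint from all unique rows. This is a first-order condition. The tied columns are defined in the same way.

In the matching case, $\bar b(x)$ is the only tied column with entry $\theta_1$ in the row $\bar a(x)$. In the half-graph case it is the $<_2$-least such column, and $<_2$ is given by the order of first entries or its reverse. We obtain a formula $\mu(\bar u,\bar w;\bar p)$ that defines the required relation.

It remains to define $\bar p$. Let $m_h$ be the number of tracks in the $h$-th zone. Call an increasing tuple $\bar p'$ of the same length as $\bar p$ \emph{valid} if it starts with the least element, and the intervals $J_1<J_2<\cdots$ starting at its entries satisfy the following:
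\begin{itemize}
\item if the $h$-th zone is a constant, then $J_h$ is a singleton;
\item the tuples $\bar u\bar w$ satisfying $\mu(\bar u,\bar w;\bar p')$ partition the union of the other intervals, and each of them has exactly $m_h$ elements in each such $J_h$.
\end{itemize}
Validity is first-order, and $\bar p$ is valid. If $\bar p'$ is valid and $k'$ tuples satisfy $\mu$, then $|\bS_\pi|=k'\kappa+\gamma$. So $k'=k$, and $|J_h|=km_h$ for each non-constant zone. Therefore $\bar p'=\bar p$.
\end{proof}

It follows that the biorder $\pi$ is interpreted in $\bS_\pi$, on the elements $a_1(x)$. To treat biorders of all sizes, append $r+1$ points at the end of $<_1$ and let the interpretation discard them. A finite biorder is computable in polynomial time from its ordered permutation graph. So Fact~\ref{fact:perm} shows that $\CC$ interprets all graphs and that model-checking on $\CC$ is $\mathrm{AW}[*]$-hard.

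\begin{remark}
Every monadically NIP class is \emph{regular} in the sense of~\cite[Theorem~1.2]{ST}. In particular, for each formula $\theta(u,v)$ there are $k,t$ such that any two families of $t$ disjoint intervals have members $L,R$ for which the elements of $L$ have at most $k$ distinct $\theta$-neighbourhoods in $R$. This fails for the formula defining $a_1(x)\mapsto b_1(x)$: take $\pi$ with more than $k$ points in each cell of a $t\times t$ subdivision. So regularity can be added to the conditions of Theorem~\ref{thm:main}.
\end{remark}

\subsection{Counting}

Different choices of elements of $\bN$ may induce isomorphic structures, in ways that depend on the whole table of the pattern. The next lemma lets us avoid analysing this. It is a variant of inequalities from~\cite{BR,ARS}.

Let $\mathcal F$ be a finite set of functions on a finite ordered set $\Omega$. Call $E\subseteq\Omega$ \emph{triangular} for $\mathcal F$ if there are functions $f_\varepsilon\in\mathcal F$, for $\varepsilon\in\{0,1\}^E$, with the following property: whenever $\varepsilon$ and $\varepsilon'$ differ exactly at $e$, the first argument at which $f_\varepsilon$ and $f_{\varepsilon'}$ differ is $e$.

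\begin{lemma}\label{lem:triangular}
At most $|\mathcal F|$ sets are triangular for $\mathcal F$.
\end{lemma}
\begin{proof}
We use induction on $|\Omega|$; the case $\Omega=\emptyset$ is clear. Let $e_0=\min\Omega$. Split $\mathcal F$ into families $\mathcal F_c$ according to the value $c$ at $e_0$, and view them as families of functions on $\Omega\setminus\{e_0\}$.

Let $E\subseteq\Omega\setminus\{e_0\}$. If $E$ is triangular for $\mathcal F$, then all the $f_\varepsilon$ agree at $e_0$, so $E$ is triangular for some $\mathcal F_c$. If $E\cup\{e_0\}$ is triangular for $\mathcal F$, then $f_\varepsilon(e_0)$ depends only on $\varepsilon(e_0)$ and takes two values, so $E$ is triangular for two of the $\mathcal F_c$. Summing over $E$, the number of triangular sets is at most $\sum_c|\mathcal F_c|=|\mathcal F|$.
\end{proof}

\paragraph{Toggling.}
Let $G(x)$ be the set of the $\kappa$ entries of $\bar a(x)\bar b(x)$. Let $Y\subseteq\bN$ be finite and disjoint from $G(x)$. To \emph{toggle} $x$ in $G(x)\cup Y$ means to replace $\bar b(x)$ by $\bar b(x^-)$, where $x^-$ lies in a box around $x$ that is small for $Y$, and $x^-$ is below $x$ in both orders. The effect on atomic types does not depend on the choice of $x^-$. By Lemma~\ref{lem:layout}, toggling preserves the order of the elements. Moreover,
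\begin{equation}\label{eq:local}
\text{toggling $x$ changes the atomic type of an $r$-tuple only if the tuple contains all of $G(x)$.}
\end{equation}
Indeed, after localizing at $x$ over $Y$, the tuples before and after toggling are similar, and their clusters consist of their entries from $G(x)$. So Corollary~\ref{cor:rigid} applies.

A \emph{witness} for $x$ is a set $Y$ of $r-\kappa$ elements outside $G(x)$ such that toggling $x$ changes the atomic type of the increasing enumeration of $G(x)\cup Y$. Its \emph{shape} is the set of positions of $G(x)$ in this enumeration. Witnesses exist: take the constants $\bar z$ and add arbitrary further elements.

Fix a point $x$ and a witness $Y$ for it whose shape $P$, read as an increasing sequence, is lexicographically least among all shapes of witnesses. Fix a box around $x$ that is small for $Y$. Then $Y$ is a witness of shape $P$ for every point of this box.

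\begin{proposition}
For every $n$, the class $\CC$ has at least $g_r(n)$ structures of size $n$.
\end{proposition}
\begin{proof}
Let $\Omega$ be the set of $\kappa$-element subsets of $[n]$, viewed as increasing tuples, in \emph{decreasing} lexicographic order. To each $\bS\in\CC$ with ordered domain $[n]$ we assign a function $f_\bS$ on $\Omega$. The value $f_\bS(e)$ is the list of the atomic types of all increasing $r$-tuples $\bar v$ with $\bar v|_P=e$. By Lemma~\ref{lem:triangular}, it suffices to find $g_r(n)$ triangular sets for this family. The empty set is triangular, and accounts for the term $k=0$.

Let $1\le k\le n/r$, and put $m=n-k\kappa-(r-\kappa)$. Then $m\ge n-rk\ge0$. Choose points $x_1,\dots,x_k$ in the fixed box that form any one of the $k!$ biorders of size $k$. There is at least one zone of row tracks and at least one of column tracks, so $G(x_1)\cup\dots\cup G(x_k)$ consists of at least $2k$ blocks. They cut the rest of $\bN$ into at least $2k+1$ gaps, all infinite. Choose $m$ \emph{filler} elements outside $Y$ in the first $2k+1$ gaps. There are $\binom{m+2k}{2k}$ ways to prescribe how many go into each gap.

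The fillers, $Y$ and the sets $G(x_i)$ form a structure of size $n$, whose domain we identify with $[n]$. Let $e_i\in\Omega$ be the set of positions of $G(x_i)$, and let $E=\{e_1,\dots,e_k\}$.

\emph{The set $E$ is triangular.} Choose each $x_i^-$ so close to $x_i$ that the toggles do not interfere with each other. Toggling any subset of the points $x_i$ then gives a structure $\bS_\varepsilon\in\CC$ on $[n]$. Consider the effect of toggling one more point $x_i$.

The value at $e_i$ changes, because $Y$ is a witness of shape $P$. Conversely, suppose that the atomic type of an increasing $r$-tuple $\bar v$ changes. By~\eqref{eq:local}, $\bar v$ consists of $G(x_i)$ and a witness. Let $P'$ be its shape, so that $\bar v|_{P'}=e_i$. If $P'=P$, then $\bar v|_P=e_i$. Otherwise, at the first place where $P$ and $P'$ differ, $P$ has the smaller entry. Since $\bar v$ is increasing, $\bar v|_P$ is then lexicographically smaller than $e_i$, so it comes after $e_i$ in $\Omega$. Thus $e_i$ is the first argument at which the value changes.

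\emph{Different choices give different sets $E$.} The set $E$ determines $k$. The sequence of the sizes of the blocks, and the number of elements of $Y$ in each gap, depend only on $k$. So $E$ determines the positions of the blocks, and hence the number of fillers in each gap. Comparing the order of the sets $e_i$ in a zone of row tracks with their order in a zone of column tracks recovers the biorder.

We have found at least $\binom{n-rk+2k}{2k}k!$ triangular sets of size $k$, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:bad}.

\section{From grids of links to patterns}\label{sec:grids}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
Let $\CC$ be the class. We first make the grids uniform.

Given $m$, take a $T$-grid in a member of $\CC$, with $T$ large. Write $c^h(i,j,s)$ for the $h$-th entry of the $s$-th tuple of the link between $A_i$ and $B_j$. Colour each triple $(X_1,X_2,X_3)$ of $r$-element subsets of $[T]$ by the following data:
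\begin{itemize}
\item the atomic type of the tuple of all $c^h(i,j,s)$ with $h\in[r]$ and $(i,j,s)\in X_1\times X_2\times X_3$, listed lexicographically;
\item the distinguished positions $(p,q)$ of the link for $(\min X_1,\min X_2)$.
\end{itemize}
Fact~\ref{fact:ramsey} gives a monochromatic product of three sets of size $m+r$. Discard the last $r$ values of each set. These values can be used to complete any smaller set to an $r$-element set. Hence, on what remains, the pair $(p,q)$ is the same for all links, and
\begin{equation}\label{eq:hom}
\atp\bigl(c^{h_1}(i_1,j_1,s_1),\dots,c^{h_r}(i_r,j_r,s_r)\bigr)
\text{ depends only on $\bar h$ and the order types of $\bar\imath,\bar\jmath,\bar s$,}
\end{equation}
through a table determined by the colour.

One colour occurs for infinitely many $m$. Its table defines a structure on elements $c^h(i,j,s)$, not necessarily distinct, where $i,j,s$ range over any three ordered sets. This structure satisfies~\eqref{eq:hom}, and all its finite substructures belong to $\CC$. Let $F$ be the function associated with the links, which is now the same for all $(i,j)$. No free set of $F$ separates $p$ from $q$. Also, $c^p(i,j,s)<c^p(i',j',s')$ whenever $i<i'$, and $c^q(i,j,s)<c^q(i',j',s')$ whenever $j<j'$.

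We let $i,j$ range over $\mathbb R$, and the third argument over $\mathbb R\times[r]$ in lexicographic order. For $h,s\in[r]$ and $x=(x_1,x_2)\in\Pi$, put
\[
d^{h,s}(x)=c^h\bigl(x_1,x_2,(x_1,s)\bigr).
\]
By~\eqref{eq:hom}, these maps are the tracks of an array contained in $\CC$, and whether $d^{h,s}$ is a column track does not depend on $s$. Let $Q$ be the set of those $h$ for which it is. Then $q\in Q$ and $p\notin Q$, so $Q$ is not free.

Fix points $x<_1y$. For $\bar s\in[r]^r$, the tuple
\[
\bar v=\bigl(d^{1,s_1}(x),\dots,d^{r,s_r}(x)\bigr)
\]
has atomic type $F(\bar s)$. Let $\bar v'$ be obtained by replacing $x$ with $y$ at the positions in $Q$. Then $\bar v'$ is similar to $\bar v$. In $\bar v'$, the third arguments at positions in $Q$ exceed all the other third arguments. So by~\eqref{eq:hom}, $\atp(\bar v')$ depends only on the order types of $\bar s|_Q$ and $\bar s|_{[r]\setminus Q}$. As $Q$ is not free, $\atp(\bar v)\ne\atp(\bar v')$ for some $\bar s$. Lemma~\ref{lem:moves} now gives a pattern contained in $\CC$.
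\end{proof}

\section{$t$-simplicity}\label{sec:simple}

In this section and the next we prove Theorem~\ref{thm:encode}. Fix $t\ge r$ and an ordered structure $\bS$ with domain $V$ of size $n$. \emph{Bounded} means bounded by a computable function of $t$.

Searching for all $t$-links by brute force would put $t$ in the exponent of the running time. Instead, the algorithm keeps a list $\Lambda$ of the $t$-links it has found, which is initially empty. Two intervals are called \emph{linked} if some member of $\Lambda$ is a link between them. This relation is symmetric, is preserved by enlarging the intervals, and never involves a singleton.

\subsection{Partitions of bounded degree}

Let $\PP$ be a partition of $V$ into intervals. A \emph{$\PP$-interval} is a union of consecutive parts. For $A\in\PP$, let $\deg_\PP(A)$ be the largest number of pairwise disjoint $\PP$-intervals linked to $A$. It can be computed greedily.

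\begin{lemma}\label{lem:average}
If $\sum_{A\in\PP}\deg_\PP(A)>c_t|\PP|$, then $\bS$ has a $t$-grid.
\end{lemma}
\begin{proof}
Form a matrix with rows and columns indexed by $\PP$. For each $A$, choose $\deg_\PP(A)$ disjoint $\PP$-intervals linked to $A$, and put a one in row $A$ at the first part of each. Apply Fact~\ref{fact:geneson}. If row $A\in R_i$ has two ones in $C_j$, then the chosen interval starting at the first of them ends before the second. So $\bigcup R_i$ is linked to $\bigcup C_j$, for all $i,j$.
\end{proof}

\begin{lemma}\label{lem:sequence}
Let $D=8c_t$. In polynomial time one can either establish that $\bS$ has a $t$-grid, or find partitions $\PP_1,\dots,\PP_m$ of $V$ into intervals such that:
\begin{enumerate}
\item $\PP_1$ consists of singletons, and $\PP_m=\{V\}$;
\item each part of $\PP_{\tau+1}$ is a union of at most two parts of $\PP_\tau$;
\item $\sum_\tau|\PP_\tau|\le6n$;
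\item $\deg_{\PP_\tau}(A)\le D$ for all $\tau$ and all $A\in\PP_\tau$.
\end{enumerate}
\end{lemma}
\begin{proof}
In $\PP_1$ all degrees are zero. Suppose that $\PP_\tau$ has $\ell\ge2$ parts. Group them into $h=\lfloor\ell/2\rfloor$ consecutive pairs and possibly one leftover part. This gives a partition $\QQ$ with at most $2h$ parts. If Lemma~\ref{lem:average} applies to $\QQ$, we stop. Otherwise the degrees in $\QQ$ sum to at most $2c_th$, so at least $h/2\ge\ell/6$ of the pairs have degree at most $4c_t$ in $\QQ$. Let $\PP_{\tau+1}$ be obtained by merging these pairs. Then $|\PP_{\tau+1}|\le\frac56|\PP_\tau|$, which gives the third item.

The degree of an unmerged part does not increase, since every $\PP_{\tau+1}$-interval is a $\PP_\tau$-interval. Let $A$ be a merged pair, and let $J_1<\dots<J_k$ be $\PP_{\tau+1}$-intervals linked to $A$. No part of $\QQ$ meets both $J_i$ and $J_{i+2}$. So $J_1,J_3,\dots$ extend to disjoint $\QQ$-intervals linked to $A$, and $k\le2\deg_\QQ(A)\le D$.
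\end{proof}

We call $\tau$ the \emph{time}. Let $G_\tau$ be the graph on $\PP_\tau$ in which distinct linked parts are adjacent. Its maximum degree is at most $D$. Adjacent parts at time $\tau$ lie in equal or adjacent parts at time $\tau+1$.

For each $A\in\PP_\tau$ there is a partition $\mathcal J_A$ of $V$ into at most $2D+1$ $\PP_\tau$-intervals, each of which is a single part or is not linked to $A$. To find it, repeatedly remove from the left the shortest $\PP_\tau$-interval linked to $A$, and split off its last part. This can be done at most $D$ times.

\subsection{Counting types}

Let $\bar X=(X_1,\dots,X_j)$ be a tuple of parts of $\PP_\tau$, with $1\le j\le r$. Let $\Far_\tau(\bar X)$ be the union of the parts that are neither equal nor adjacent to any $X_i$. Call $\bar a,\bar a'\in X_1\times\dots\times X_j$ \emph{equivalent at time $\tau$} if
\[
\atp(\bar a\bar b)=\atp(\bar a'\bar b)
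\]
for all tuples $\bar b$ of length at most $r-j$ in $\Far_\tau(\bar X)$, including the empty tuple.

\begin{lemma}\label{lem:types}
There is a bounded number $M$ with the following property. If this equivalence has more than $M$ classes, then one can find a $t$-link between two intervals that are not yet linked. This takes time $f(t)\,n^{O(r)}$, for a computable $f$.
\end{lemma}
\begin{proof}
Put $M=|\Gamma|^L$, where $L$ is a sufficiently large bounded number. If $j=r$ or $\Far_\tau(\bar X)$ is empty, there are at most $|\Gamma|$ classes. In the remaining case, inequivalent tuples are distinguished by some $\bar b$ of length exactly $r-j$, as entries may be repeated.

Let $Y_1$ be a set of more than $M$ pairwise inequivalent tuples. For $s=1,\dots,L$, choose $\bar b_s\in\Far_\tau(\bar X)^{r-j}$ such that $\bar a\mapsto\atp(\bar a\bar b_s)$ is not constant on $Y_s$. Let $Y_{s+1}$ be its largest fibre, and choose $\bar a_s\in Y_s\setminus Y_{s+1}$. This is possible because $|Y_s|>|\Gamma|^{L-s+1}$. We get
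\begin{equation}\label{eq:differ}
\atp(\bar a_s\bar b_s)\ne\atp(\bar a_{s'}\bar b_s)\qquad\text{for all }s<s'.
\end{equation}

Write $(c^1_s,\dots,c^r_s)=\bar a_s\bar b_s$. By the pigeonhole principle and Ramsey's theorem, there is a homogeneous subsequence of length $t$ in which, for all $p\le j<q$, the elements $c^q_s$ lie in a single member of $\mathcal J_{X_p}$. As $L$ is bounded, we can find it by exhaustive search.

By~\eqref{eq:differ}, the set $[j]$ is not free. By Lemma~\ref{lem:free}, some atom of the algebra of free sets contains positions $p\le j<q$. So the subsequence is a $t$-link between $X_p$ and the interval $J\in\mathcal J_{X_p}$ that contains the elements $c^q_s$. These two intervals are not yet linked. This holds by the choice of $\mathcal J_{X_p}$ if $J$ is not a single part, and because $J\subseteq\Far_\tau(\bar X)$ if it is.
\end{proof}

The algorithm runs Lemma~\ref{lem:sequence} and computes all the equivalences. If one of them has more than $M$ classes, it adds the new link to $\Lambda$ and starts again. Each restart creates a new linked pair of intervals, so there are at most $n^4$ restarts. Hence in time $f(t)\,n^{O(r)}$ we either establish that $\bS$ is not $t$-simple, or obtain partitions as in Lemma~\ref{lem:sequence} for which every equivalence has at most $M$ classes. From now on we assume the latter.

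\section{Computing a binary encoding}\label{sec:encode}

We now turn the partitions and equivalences into the structure $\bB$ of Theorem~\ref{thm:encode}.

\subsection{States and rules}

Consider a tuple $\bar a\in V^j$ with distinct entries, where $1\le j\le r$. Let $\bar X$ be the tuple of the parts of $\PP_\tau$ that contain its entries. The connected components of $G_\tau[\{X_1,\dots,X_j\}]$ induce a partition of $[j]$, whose blocks we call the \emph{components} of $\bar a$ at time $\tau$. If there is only one, then $\bar a$ is \emph{connected}. In that case its \emph{state} at time $\tau$ consists of $\tau$, $\bar X$ and the equivalence class of $\bar a$.

A connected tuple stays connected at later times, and every tuple is connected at time $m$. At time $1$ only tuples of length one are connected, so we identify the states of time $1$ with the elements of $V$. A state determines the atomic type of its tuples.

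\begin{lemma}\label{lem:compose}
Let $\bar a,\bar a'$ lie in the same tuple $\bar X$ of parts at time $\tau<m$. Suppose that $\bar a|_C$ and $\bar a'|_C$ have the same state at time $\tau$, for every component $C$. Then $\bar a$ and $\bar a'$ are equivalent at time $\tau+1$.
\end{lemma}
\begin{proof}
Let $\bar X'$ be the tuple of their parts at time $\tau+1$, and let $\bar b$ be a tuple in $\Far_{\tau+1}(\bar X')$ of length at most $r-j$. For each component $C$, the set $\Far_\tau(\bar X|_C)$ contains the entries of $\bar b$, and also the entries of $\bar a$ and $\bar a'$ at positions outside $C$. So we can replace $\bar a|_C$ by $\bar a'|_C$, one component at a time, without changing $\atp(\bar a\bar b)$.
\end{proof}

In particular, the state of a tuple at time $\tau<m$ determines its state at time $\tau+1$, which we call the \emph{parent} of the former.

Suppose that $\bar a$ is disconnected at time $\tau$ and connected at time $\tau+1$. Its \emph{rule} is the family of pairs $(C,s_C)$, where $C$ ranges over its components at time $\tau$, and $s_C$ is the state of $\bar a|_C$ at time $\tau$. We give this rule time $\tau+1$ and length $j$. By Lemma~\ref{lem:compose}, the rule determines the state of $\bar a$ at time $\tau+1$, which we call the \emph{parent} of the rule.

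The domain of $\bB$ is the set of all states and rules. Its relations are:
\begin{itemize}
\item the forest order $\preceq$, where $u\preceq v$ if $v$ is obtained from $u$ by taking parents zero or more times;
\item the order $\le$ of $\bS$, as a relation on $V$;
\item for each $C\subseteq[r]$, the relation $E_C(\rho,s)$, saying that the pair $(C,s)$ belongs to the rule $\rho$;
\item unary predicates for $V$, for the states, for the states of each atomic type, and for the rules of each length.
\end{itemize}
This signature $\Delta$ depends only on $\Sigma$, and $\bB$ can be computed in time $n^{O(r)}$.

\begin{lemma}
There is an existential interpretation $I$, depending only on $\Sigma$, with $I(\bB)=\bS$.
\end{lemma}
\begin{proof}
We define existential formulas $\sigma_j(\bar x,s)$ saying that $\bar x$ is a tuple of $j$ distinct elements of $V$ and $s$ is its state at some time. Let $\sigma_1(x,s)$ say that $x\in V$ and $x\preceq s$. For $j\ge2$, let $\sigma_j(\bar x,s)$ say that $s$ is a state and that, for some partition of $[j]$ into sets $C_1,\dots,C_h$ with $h\ge2$, there are a rule $\rho\preceq s$ of length $j$ and elements $s_1,\dots,s_h$ such that
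\[
\bigwedge_{i\le h}\Bigl(E_{C_i}(\rho,s_i)\wedge\sigma_{|C_i|}(\bar x|_{C_i},s_i)\Bigr).
\]

Correctness follows by induction on $j$. If $s$ is a state of $\bar a$, then the rule of $\bar a$, taken at the first time it is connected, satisfies the formula. Conversely, suppose that the formula holds with a rule $\rho$ of time $\tau+1$. The states $s_i$ determine the parts containing the entries of $\bar a$ at time $\tau$. So $\bar a$ has the same components and the same component states as a tuple from which $\rho$ arose. In particular its entries are distinct. By Lemma~\ref{lem:compose}, the parent of $\rho$ is a state of $\bar a$, and so is every ancestor of that parent.

Every tuple of at most $r$ distinct elements has a state, whose unary predicates give its atomic type. So each relation of $\bS$ is defined on $V$ by a disjunction, over the possible equalities among its arguments, of existential formulas.
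\end{proof}

\subsection{The contraction sequence}

The \emph{anchor} of a state with parts $\bar X$ is the interval $X_1$. The anchor of a rule is that of its parent. The anchor of an element is contained in the anchors of its ancestors.

For each $\tau$ and $A\in\PP_\tau$, boundedly many elements of $\bB$ have time $\tau$ and anchor $A$. Indeed, $G_\tau$ has bounded degree, so there are boundedly many connected tuples $\bar X$ with $X_1=A$, and each gives at most $M$ states. Each state is the parent of at most $2^rM^r$ rules and at most $2^rM$ states. As $\sum_\tau|\PP_\tau|\le6n$, the size of $\bB$ is at most a bounded multiple of $n$.

For $\tau\in[m]$, define a partition $\QQ_\tau$ of $\bB$ as follows. Elements of time greater than $\tau$ form singletons. Every other element has a unique ancestor, possibly itself, that is a state of time $\tau$; call it the \emph{top} of the element. Two such elements are in the same part if they have the same top, and both or neither belong to $V$.

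Then $\QQ_1$ consists of singletons and $\QQ_m$ has boundedly many parts. Each part of $\QQ_{\tau+1}$ is a union of boundedly many parts of $\QQ_\tau$.

\begin{lemma}
The partitions $\QQ_\tau$ have bounded red-degree.
\end{lemma}
\begin{proof}
This is clear for $\tau=m$, so let $\tau<m$. For a part of $\QQ_\tau$ whose elements have time at most $\tau+1$, the anchors of its elements lie in a single member of $\PP_{\tau+1}$. Call that member the \emph{location} of the part. Boundedly many parts have any given location. We show that two non-homogeneous parts both have locations, and that these are at distance less than $r$ in $G_{\tau+1}$. This suffices, as $G_{\tau+1}$ has bounded degree.

Two singletons are always homogeneous. So assume that one of the two parts consists of elements of time at most $\tau$, and consider each relation in turn.
\begin{itemize}
\item \emph{The relation $\preceq$.} An element of time greater than $\tau$ is above either all or none of the elements with a given top, and is below none of them. Elements with different tops are incomparable. So $\preceq$ can violate homogeneity only for two parts with the same top.
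\item \emph{The relation $\le$.} A part contained in $V$ is a subset of the anchor of its top, which is an interval of $\PP_\tau$. So $\le$ can violate homogeneity only for two parts whose tops have the same anchor.
\item \emph{The relations $E_C$.} Suppose that $E_C(\rho,s)$ holds, where one of $\rho,s$ has time at most $\tau$. Then $\rho$ has some time $\tau'\le\tau+1$, and $s$ has time $\tau'-1$. Their anchors lie in parts of one tuple that is connected at time $\tau'$, and hence at time $\tau+1$. So their locations are at distance less than $r$.\qedhere
\end{itemize}
\end{proof}

Finally, pass from $\QQ_\tau$ to $\QQ_{\tau+1}$ by merging two parts at a time, in any order. Suppose that $\QQ_{\tau+1}$ has red-degree at most $w$, and that each of its parts is a union of at most $c$ parts of $\QQ_\tau$. Subsets of homogeneous sets are homogeneous, so every intermediate partition has red-degree at most $c(w+1)$. At the end, merge the boundedly many parts of $\QQ_m$. This gives a contraction sequence of $\bB$ of bounded red-degree, and proves Theorem~\ref{thm:encode}.

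\section{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Call the first $r-1$ vertices of an ordered $r$-element edge its \emph{head}, and the last vertex its \emph{tail}. Let $\EE_r$ be the class of ordered $r$-uniform hypergraphs in which the edges are pairwise disjoint, every head is an interval, and all heads precede all tails. This class is hereditary.

A member with $n$ vertices and $k$ edges is specified by two independent choices. One is the permutation that matches heads to tails. The other is the distribution of the $n-rk$ isolated vertices among the $2k+1$ gaps around the heads and tails. So there are $\binom{n-rk+2k}{2k}k!$ such members, and $\EE_r$ has growth $g_r(n)$.

For the second part, choose $2\le r_1<r_2<\cdots$ so that $\omega(n)\ge6j^2$ whenever $n\ge r_j$. Let $\CC_j$ consist of the members of $\EE_{r_j}$ whose permutation is a union of at most $\ell_j=j^{r_j}$ increasing sequences. The class $\CC=\bigcup_j\CC_j$ is hereditary.

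For $k$ divisible by $\ell_j$, concatenating $\ell_j$ increasing sequences of equal length gives at least $\ell_j^k/(k+1)^{\ell_j}$ admissible permutations of $[k]$. So $\CC_j$ has $j^{n-o(n)}$ or more members of size $n$, for infinitely many $n$. Hence the growth of $\CC$ is not $2^{O(n)}$.

On the other hand, a member of $\CC_j$ is determined by the first vertices of its edges, its tails, and its permutation. There are at most $\ell_j^{2k}$ admissible permutations of $[k]$, so $\CC_j$ has at most $(3j^2)^n$ members of size $n$. If $r_J\le n<r_{J+1}$, then the classes with $j>J$ contribute only the edgeless hypergraph, which is already in $\CC_1$. So the growth of $\CC$ is at most $J(3J^2)^n\le(6J^2)^n\le\omega(n)^n$.
\end{proof}

\begin{remark}\label{rem:BBM}
Conjecture~1 of~\cite{BBM} asserts that every hereditary class of ordered hypergraphs of superexponential growth has growth at least $g_2(n)$. There, the subhypergraph induced on $U$ has as edges the traces $e\cap U$ of size at least two. The conjecture is false. Add to each member of $\EE_3$ all pairs of vertices as edges. The resulting class is closed under traces, and its growth is $g_3(n)=n^{n/3+o(n)}$.

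In fact, this convention allows no gap at all. If a hypergraph consists of all triples and an arbitrary set of pairs, then each of its proper induced subhypergraphs consists of all triples and all pairs. So any family of such hypergraphs that includes the complete ones is closed under traces. With the usual notion of induced substructure and edges of size at most $r$, Theorems~\ref{thm:main} and~\ref{thm:sharp} show that the gap exists and that the exact threshold is $g_r(n)$.
\end{remark}

\end{document}
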